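\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ND}{\mathrm{ND}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Non-determinism through extremal finite sets]{Non-determinism and topological minimal self-joinings through extremal finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the theorems of Bitar, Donoso and Petite on the existence, closedness and intersection of non-deterministic horoballs, and of their bounds on topological minimal self-joinings. A single extremal choice of a finite set replaces the three Robinson Crusoe theorems on which the original proofs rest. The argument removes the exception for torsion elements from the intersection theorem. It also gives the bounds for abelian and Heisenberg groups as cases of one bound for all finitely generated nilpotent groups.
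\end{abstract}

\maketitle

\section{Introduction}

When a group $G$ acts by homeomorphisms on an infinite compact metric space $X$, compactness forces some distinct points to stay close along large subsets of $G$. The study of non-determinism asks which subsets must occur.

For $G=\Z$, Schwartzman \cite{Sch} showed that both half-lines occur; short proofs can be found in \cite{CK,RW}. For $G=\Z^d$, Boyle and Lind \cite{BL} showed that some half-space occurs. Donoso, Maass and Petite \cite{DMP} passed to general groups by using horoballs in place of half-spaces. Their tools are the Robinson Crusoe theorem and a directed version of it, from which they deduced that the non-deterministic open half-spaces of an infinite $\Z^d$-system have no common point. Bitar, Donoso and Petite \cite{BDP} carried this restriction over to non-abelian groups and applied it to self-joinings.

In this paper we reprove the main results of \cite{BDP} without these tools. Numbering the theorems in the introduction of \cite{BDP} from 1 to 5, we obtain Theorems 1, 2, 4 and 5, the last three in stronger form. Theorem 3, which collects properties of doubly minimal systems, is not our subject.

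\subsection*{Non-deterministic horofunctions}
Throughout, $G$ is a countable discrete group and $\pi\colon X\to Y$ is a factor map between $G$-systems which is not bounded-to-one. A function $h\colon G\to\R$ is \emph{$\ve$-non-deterministic} if two distinct points in one fiber of $\pi$ stay within distance $\ve$ under all elements of $\{h<0\}$. It is \emph{non-deterministic} if this holds for every $\ve>0$. The horofunctions with these properties form the sets $\ND_{\ve,\pi}(X)$ and $\ND_\pi(X)$. For an infinite system $X$ and a one-point system $Y$, these are the sets $\ND_\ve(X)$ and $\ND(X)$ of \cite{BDP}. The geometric terms below are defined in Section~\ref{sec:groups}.

\begin{thmx}\label{thm:A}
Let $G$ be infinite, with a proper right-invariant metric. Then $\ND_{\ve,\pi}(X)\neq\emptyset$ for every $\ve>0$. If the horofunctions are uniformly quasi-subadditive and have no lower bound, then $\ND_{\ve,\pi}(X)$ and $\ND_\pi(X)$ are closed and non-empty.
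\end{thmx}

\begin{thmx}\label{thm:B}
Let $G$ be infinite, with a proper right-invariant metric that has symmetric horoballs. Then
\[\bigcap_{h\in\ND_{\ve,\pi}(X)}\{h<0\}=\emptyset\qquad\text{for every }\ve>0.\]
If all the sets $\ND_{\ve,\pi}(X)$ are closed, then also $\bigcap_{h\in\ND_{\pi}(X)}\{h<0\}=\emptyset$.
\end{thmx}

Theorem~\ref{thm:A} is the relative form of \cite[Theorem 1]{BDP}. Theorem~\ref{thm:B} contains \cite[Theorems 2, 3.9 and 3.12]{BDP}. There, closedness is always assumed, and without further hypotheses the intersection is only shown to consist of torsion elements.

For nilpotent groups one can work with \emph{characters}, that is, homomorphisms $G\to\R$.

\begin{thmx}\label{thm:C}
Let $G$ be an infinite finitely generated nilpotent group whose abelianization has rank $\beta$. Then there are non-zero non-deterministic characters $\chi_1,\dots,\chi_m$, with $2\le m\le\beta+1$, such that $\chi_1+\dots+\chi_m=0$.
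\end{thmx}

For $\Z^d$ this follows from \cite{DMP} by convexity. For the Heisenberg groups $H_{2d+1}(\Z)$, Prusik \cite{Pru} found a non-expansive vertical hyperplane, and the full statement is in \cite[Theorem 4.9 and Proposition 4.10]{BDP}. The proof in \cite{BDP} uses the horofunctions of the Kor\'anyi metric and a third Robinson Crusoe theorem, for tubes around the center.

\subsection*{Restrictions on topological minimal self-joinings}
Topological minimal self-joinings go back to del Junco \cite{dJ}, and King \cite{King} proved that no $\Z$-system has them of order four. We use the strong form of the notion (sTMSJ, Definition~\ref{def:tmsj}).

\begin{thmx}\label{thm:D}
Let $G$ be a finitely generated nilpotent group whose abelianization has rank $\beta$. Then no $G$-system has $2(\beta+1)$-fold sTMSJ.
\end{thmx}

An abelian group of rank $d$ has $\beta=d$, and $H_{2d+1}(\Z)$ has $\beta=2d$. This gives the bounds $2(d+1)$ and $4d+2$ of \cite[Theorems 4 and 5]{BDP}. That paper also reports an elementary argument of Hochman for abelian groups, which does not give the explicit bound.

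\subsection*{The method and its sources}
To a pair of points we attach the length of the shortest group element that moves them more than $\ve$ apart. Among the $m$-point subsets of fibers, we choose one for which the largest of these lengths is as small as possible. Translating this set by $k\in G$ cannot improve it, and this inequality gives the sign condition in Theorem~\ref{thm:B}. This step (Lemmas~\ref{lem:packing} and \ref{lem:contact}) is the main simplification.

Extremal finite sets are a classical device, familiar from proofs of the Freudenthal--Hurewicz theorem \cite{FH} that a self-map of a compact metric space which decreases no distance is an isometry. A shortest separating element is used in the proof of the Robinson Crusoe theorem \cite{DMP}, and the pigeonhole principle in a fiber is used in \cite[Theorem 3.8]{BDP}. From \cite{BDP} we also keep the closedness argument, the use of Carath\'eodory's theorem and the idea of iterating a unipotent conjugation. The plan of contradicting sTMSJ by covering $G$ with sets on which pairs stay close is King's, as extended in \cite{BDP}. Apart from textbook facts, everything we use is proved below.

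\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation. Theorems~\ref{thm:A} and \ref{thm:B} are proved in Section~\ref{sec:general}, Theorem~\ref{thm:C} in Section~\ref{sec:nil}, and Theorem~\ref{thm:D} in Section~\ref{sec:tmsj}.

\section{Preliminaries and Background}\label{sec:prelim}

\subsection{Groups, lengths and horofunctions}\label{sec:groups}
By a \emph{length} on $G$ we mean an unbounded function $|\cdot|\colon G\to[0,\infty)$ that takes finitely many values in each bounded interval and satisfies
\[|1_G|=0,\qquad |g^{-1}|=|g|,\qquad |fg|\le|f|+|g|.\]
It is \emph{proper} if the sets $\{g:|g|\le t\}$ are finite. A proper right-invariant metric $\rho$ on an infinite group gives the proper length $|g|=\rho(g,1_G)$, and then $\rho(g,f)=|gf^{-1}|$. Lengths that are not proper will appear only in Section~\ref{sec:nil}.

For $f,g\in G$, put
\[b_g(f)=|gf^{-1}|-|g|,\qquad\text{so that}\qquad b_{g^{-1}}(f)=|fg|-|g|.\]
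A \emph{horofunction} is a pointwise limit $h$ of functions $b_{g_n}$ with $|g_n|\to\infty$, and its \emph{horoball} is $\{h<0\}$. Since $-|f|\le b_g(f)\le|f|$, every sequence $(b_{g_n})$ has a convergent subsequence, and the set of horofunctions
\[\partial G=\bigcap_{n\in\N}\overline{\{b_g:|g|\ge n\}}\]
is non-empty, compact and metrizable. The following conditions come from \cite{BDP}.

\begin{definition}
The horofunctions have \emph{no lower bound} if $\inf h=-\infty$ for every $h\in\partial G$. They are \emph{uniformly quasi-subadditive} if, for some $R\ge0$, every $h\in\partial G$ satisfies
\begin{equation}\label{eq:qsa}
h(fg)\le h(f)+h(g)+R\qquad\text{for all }f,g\in G.
\end{equation}
The horoballs are \emph{symmetric} if, whenever $|g_n|\to\infty$, $b_{g_n}\to h'$ and $b_{g_n^{-1}}\to h$, the conditions $h'(k)<0$ and $h(k^{-1})<0$ are equivalent for every $k\in G$.
\end{definition}

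\begin{remark}
In \cite{DMP,BDP} the boundary is written as $\overline{b(G)}\setminus b(G)$, but it is used as the set above: it is taken to be compact and to contain all limits along sequences going to infinity (see the proofs of \cite[Lemmas 2.1 and 2.4]{BDP}). The two sets agree unless such a limit equals some $b_g$, and in that case Theorem~\ref{thm:A} can fail for the smaller set. Indeed, take $G=\bigoplus_{i\ge1}\Z/2\Z$ with $|g|=\sum_i ig_i$, and let $X$ be the subshift of affine maps $G\to\Z/2\Z$. The smaller set consists of the functions $f\mapsto\sum_i if_i(1-2\xi_i)$, where $\xi$ is a $0$--$1$ sequence of infinite support. Each of their horoballs contains a translate of every finite set, so two distinct affine maps cannot agree on it.
\end{remark}

\subsection{Non-determinism and the separation radius}
A \emph{$G$-system} is a compact metric space $(X,d)$ with an action of $G$ by homeomorphisms, written $x\mapsto gx$. Our standing assumption is that $\pi\colon X\to Y$ is a continuous equivariant surjection which, for every $m$, has a fiber with at least $m$ points.

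A \emph{pair} will always mean $p=(x,y)$ with $x\ne y$ and $\pi(x)=\pi(y)$. We write $gp=(gx,gy)$ and $d(p)=d(x,y)$. We call $p$ \emph{$\ve$-close on} $A\subseteq G$ if $d(gp)\le\ve$ for all $g\in A$. Thus $h$ is $\ve$-non-deterministic when some pair is $\ve$-close on $\{h<0\}$.

\begin{lemma}\label{lem:limit}
Let $h_n\to h$ pointwise on $G$. Suppose that for each $n$ some pair $p_n$ with $d(p_n)>\ve$ is $\ve$-close on $\{h_n<0\}$. Then $h$ is $\ve$-non-deterministic.
\end{lemma}

\begin{proof}
Let $p$ be a limit point of $(p_n)$. Its coordinates lie in one fiber and $d(p)\ge\ve$, so $p$ is a pair. If $h(g)<0$, then $d(gp_n)\le\ve$ for all large $n$, and so $d(gp)\le\ve$.
\end{proof}

Given a length and $\ve>0$, the \emph{separation radius} of a pair is
\[r(p)=\min\{|g|: d(gp)>\ve\},\qquad\text{with }\min\emptyset=\infty.\]
The values of a length, together with $\infty$, form a well-ordered set. Hence this minimum exists, and every non-empty set of radii has a least element. If some pair has infinite radius, then every function is $\ve$-non-deterministic.

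\section{General properties of the set of non-deterministic horofunctions}\label{sec:general}

In this section $\ve>0$ is fixed.

\subsection{On closedness}
The next lemma is a compressed form of the proof of \cite[Theorem 3.2]{BDP}.

\begin{lemma}\label{lem:closed}
Let $h_n$ be $\ve$-non-deterministic functions satisfying \eqref{eq:qsa} with the same $R$. If $h_n\to h$ pointwise and $\inf h=-\infty$, then $h$ is $\ve$-non-deterministic.
\end{lemma}

\begin{proof}
Let $p_n$ be $\ve$-close on $\{h_n<0\}$ and let $D_n=\{g:d(gp_n)>\ve\}$. If some $D_n$ is empty we are done. Otherwise, as $h_n\ge0$ on $D_n$, we can pick $g_n\in D_n$ with $h_n(g_n)<\inf_{D_n}h_n+1$. If $h_n(f)+R+1<0$, then \eqref{eq:qsa} gives $h_n(fg_n)<\inf_{D_n}h_n$, so $fg_n\notin D_n$. Lemma~\ref{lem:limit} therefore applies to the functions $h_n+R+1$ and the pairs $g_np_n$. It gives a pair $p$ that is $\ve$-close on $\{h<-R-1\}$.

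Choose $a$ with $h(a)<-2R-1$. Since $h$ also satisfies \eqref{eq:qsa}, $h(f)<0$ implies $h(fa)<-R-1$. Hence $ap$ is $\ve$-close on $\{h<0\}$.
\end{proof}

\subsection{Existence and intersection of non-deterministic horoballs}
For $k\in G$, consider the following property:
\begin{equation}\tag{$\mathrm{P}_k$}\label{eq:P}
\text{for every $n\in\N$ there is a pair $p$ with }\ r(kp)\ge\max\{n,r(p)\}.
\end{equation}

\begin{lemma}\label{lem:packing}
If the length is proper, then \eqref{eq:P} holds for every $k\in G$.
\end{lemma}

\begin{proof}
Fix $n$. Since $\{g:|g|<n\}$ is finite, there is $\delta>0$ such that $d(p)\le\delta$ implies $r(p)\ge n$. By compactness, there is $m\ge2$ such that among any $m$ points of $X$, two are within distance $\delta$. For an $m$-point subset $F$ of a fiber, let $r(F)$ be the largest radius of a pair of points of $F$. Then $r(F)\ge n$.

Among all $m$-point subsets of fibers, choose $F$ with $r(F)$ least. The set $kF$ is also such a subset, so $r(kF)\ge r(F)$. Take a pair $p$ in $F$ with $r(kp)=r(kF)$. Then
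\[r(kp)\ge r(F)\ge\max\{n,r(p)\}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:contact}
Suppose that \eqref{eq:P} holds and that all pairs have finite radius. Then there is $h\in\ND_{\ve,\pi}(X)$. If the horoballs are symmetric, it can be chosen with $h(k^{-1})\ge0$.
\end{lemma}

\begin{proof}
Take pairs $p_n$ with $r(kp_n)\ge\max\{n,r(p_n)\}$, and elements $g_n$ with $|g_n|=r(p_n)$ and $d(g_np_n)>\ve$. The element $g_nk^{-1}$ sends $kp_n$ to $g_np_n$, so
\[|g_nk^{-1}|\ge r(kp_n)\ge\max\{n,|g_n|\}.\]
Thus $b_{g_n}(k)\ge0$ and $|g_n|\ge n-|k|$. Along a subsequence, $b_{g_n}$ and $b_{g_n^{-1}}$ converge to horofunctions $h'$ and $h$, with $h'(k)\ge0$. If the horoballs are symmetric, this gives $h(k^{-1})\ge0$.

If $b_{g_n^{-1}}(f)<0$, then $|fg_n|<|g_n|=r(p_n)$, so $d(fg_np_n)\le\ve$. That is, $g_np_n$ is $\ve$-close on $\{b_{g_n^{-1}}<0\}$. By Lemma~\ref{lem:limit}, $h\in\ND_{\ve,\pi}(X)$.
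\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If some pair has infinite radius, then $\ND_{\ve,\pi}(X)=\partial G\ne\emptyset$. Otherwise $\ND_{\ve,\pi}(X)\neq\emptyset$ by Lemmas~\ref{lem:packing} and \ref{lem:contact} with $k=1_G$. Under the additional hypotheses, $\ND_{\ve,\pi}(X)$ is closed by Lemma~\ref{lem:closed}. These non-empty compact sets decrease as $\ve\to0$, so their intersection $\ND_\pi(X)$ is non-empty and closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $k\in G$. For the first assertion we need $h\in\ND_{\ve,\pi}(X)$ with $h(k)\ge0$. If all pairs have finite radius, apply Lemmas~\ref{lem:packing} and \ref{lem:contact} to $k^{-1}$.

Otherwise $\ND_{\ve,\pi}(X)=\partial G$. Let $t$ be a value of the length. The injection $g\mapsto gk^{-1}$ cannot send the finite set $\{g:|g|\le t\}$ into its proper subset $\{g:|g|<t\}$. So some $g$ satisfies $|g|\le t\le|gk^{-1}|$, whence $b_g(k)\ge0$ and $|g|\ge t-|k|$. A limit point of these functions $b_g$ as $t\to\infty$ is the required $h$.

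Finally, suppose that all the sets $\ND_{\ve,\pi}(X)$ are closed. The sets $\{h\in\ND_{\ve,\pi}(X):h(k)\ge0\}$, $\ve>0$, are then compact, non-empty and nested. A common element is an $h\in\ND_\pi(X)$ whose horoball omits $k$.
\end{proof}

\section{Non-deterministic characters of nilpotent groups}\label{sec:nil}

Let $G$ be an infinite finitely generated nilpotent group. Identify its abelianization $G^{\mathrm{ab}}$, modulo torsion, with $\Z^\beta$. Write $g\mapsto\bar g$ for the quotient map $G\to\Z^\beta$, and $K$ for its kernel. The characters of $G$ are the maps $g\mapsto\langle v,\bar g\rangle$ with $v\in\R^\beta$, and we identify such a character with $v$. All of them vanish on $K$.

We use two standard facts. First, the kernel of a surjection $G\to\Z$ is finitely generated and nilpotent, of smaller Hirsch length. Second, if $\beta\le1$, then $K$ is finite; in particular $\beta\geq 1$, as $G$ is infinite. To see the second fact, let $(\gamma_i)$ be the lower central series. Commutators induce surjections $\Lambda^2G^{\mathrm{ab}}\to\gamma_2/\gamma_3$ and $G^{\mathrm{ab}}\otimes(\gamma_i/\gamma_{i+1})\to\gamma_{i+1}/\gamma_{i+2}$. When $\beta\le1$ the group $\Lambda^2G^{\mathrm{ab}}$ is finite, hence so are $\gamma_2$ and $K$.

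We give $G$ the length $|g|=\|\bar g\|$, where $\|\cdot\|$ is the Euclidean norm. If $|g_n|\to\infty$ and $\bar g_n/\|\bar g_n\|\to v$, then $b_{g_n}\to-v$ and $b_{g_n^{-1}}\to v$. So the horofunctions are the unit characters, and the horoballs are symmetric.

Let $C(G)$ be the set of non-zero non-deterministic characters. It is invariant under positive scalars. By Lemma~\ref{lem:closed} with $R=0$, the set $C(G)\cup\{0\}$ is closed. For an infinite subgroup $N$ we define $C(N)$ in the same way, using the restricted action and the same map $\pi$.

\subsection{Covering by half-spaces}

\begin{lemma}\label{lem:convex}
If \eqref{eq:P} holds for all $k\in G$ and all $\ve>0$, then the conclusion of Theorem~\ref{thm:C} holds for $G$.
\end{lemma}

\begin{proof}
Fix $k$. For each $\ve$, consider the set of $\ve$-non-deterministic unit characters $\chi$ with $\chi(k)\le0$. It is compact by Lemma~\ref{lem:closed}. It is non-empty by Lemma~\ref{lem:contact}, or trivially if some pair has infinite radius. Intersecting over $\ve$, we see that the compact set $V$ of unit vectors in $C(G)$ contains some $v$ with $\langle v,\bar k\rangle\le0$.

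Suppose that $0$ is not in the convex hull of $V$. Then some $u\in\R^\beta$ satisfies $\langle v,u\rangle>0$ for all $v\in V$. As $V$ is compact, we can take $u$ rational, and then integral. So $u=\bar k$ for some $k$, a contradiction. By Carath\'eodory's theorem, $0=\lambda_1v_1+\dots+\lambda_mv_m$ with $v_i\in V$, $\lambda_i>0$ and $1\le m\le\beta+1$. Necessarily $m\geq2$. Take $\chi_i=\lambda_iv_i$.
\end{proof}

When $K$ is finite the length is proper, so Lemmas~\ref{lem:packing} and \ref{lem:convex} already prove Theorem~\ref{thm:C}. This includes all abelian groups.

\subsection{Passing from a normal subgroup to the whole group}
The next lemma uses conjugation as in \cite[Theorem 3.14]{BDP}. Applying it to a whole relation $\sum\chi_i=0$ makes it work in any nilpotency class.

\begin{lemma}\label{lem:unipotent}
Let $N$ be the kernel of a surjection $G\to\Z$, and suppose that $N$ is infinite. If a non-empty finite family in $C(N)$ has sum zero, then there is such a family whose members vanish on $K$.
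\end{lemma}

\begin{proof}
Note that $K\subseteq N$, and write $G=N\rtimes\langle a\rangle$. Define a linear map $U$ on the characters of $N$ by $(U\chi)(g)=\chi(a^{-1}ga)$.

The map $U$ sends $C(N)$ into itself. Indeed, given $\ve$, choose $\delta$ such that $d(q)\le\delta$ implies $d(aq)\le\ve$. If $p$ is $\delta$-close on $\{\chi<0\}$, then $ap$ is $\ve$-close on $\{U\chi<0\}$, because $gap=a(a^{-1}ga)p$. Moreover $((U-I)\chi)(g)=\chi(g^{-1}a^{-1}ga)$. Since $G$ is nilpotent, so is $U-I$.

Let $\chi_1+\dots+\chi_m=0$ with $\chi_i\in C(N)$. Take the largest $s\ge0$ for which the characters $\psi_i=(U-I)^s\chi_i$ are not all zero. Then $\sum_i\psi_i=0$ and $U\psi_i=\psi_i$. Expanding $U^j=(I+(U-I))^j$ gives
\[\psi_i=\lim_{j\to\infty}\binom{j}{s}^{-1}U^j\chi_i\in C(N)\cup\{0\}.\]
As $U\psi_i=\psi_i$, the formula $ga^j\mapsto\psi_i(g)$ extends $\psi_i$ to a character of $G$. Hence $\psi_i$ vanishes on $K$. The non-zero $\psi_i$ form the required family.
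\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We argue by induction on the Hirsch length. The case of finite $K$ is settled, so let $K$ be infinite. Then $\beta\ge2$. By Lemma~\ref{lem:convex}, it suffices to verify \eqref{eq:P} for given $k$ and $\ve$.

Since $\beta\ge2$, some surjection $G\to\Z$ vanishes at $k$. Its kernel $N$ contains $k$ and $K$. The induction hypothesis and Lemma~\ref{lem:unipotent} give a non-empty family in $C(N)$ that vanishes on $K$ and has sum zero. One of its members $\psi$ satisfies $\psi(k)\le0$. Fix $g_0\in N$ with $\psi(g_0)<0$. Then $\psi<0$ on $Kk^jg_0$ for all $j\ge0$.

Fix $n$, and write $\{g:|g|<n\}=EK$ with $E$ finite. By uniform continuity of the elements of $E$, there is $\delta>0$ such that every pair that is $\delta$-close on $K$ has radius at least $n$. Let $q$ be a pair that is $\delta$-close on $\{g\in N:\psi(g)<0\}$. All the pairs $k^jg_0q$, $j\ge0$, are $\delta$-close on $K$. Let $p$ be one of them with least radius. Since $kp$ is also one of them, $r(kp)\ge r(p)\ge n$.
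\end{proof}

\section{Applications to topological minimal self-joinings}\label{sec:tmsj}

In this section $Y$ is a point, and $Z(G)$ denotes the center of $G$.

\begin{definition}\label{def:tmsj}
A $G$-system $X$ has \emph{$n$-fold sTMSJ} if $X$ is infinite and, for $1\le\ell\le n$, every $\ell$-tuple of points from distinct $Z(G)$-orbits has a dense orbit in $X^\ell$ under the diagonal action.
\end{definition}

In \cite{BDP} the condition is stated for $\ell=n$ and is understood to include smaller $\ell$ \cite[Remark 5.2]{BDP}. This is automatic unless the condition is vacuous, that is, unless $X$ has fewer than $n$ orbits under $Z(G)$. The case $\ell=1$ says that $X$ is minimal. In a minimal system, a central element that fixes one point fixes a dense orbit, and so acts trivially.

\subsection{Expansiveness of strong doubly minimal systems}
The following fact is known; see \cite{HY} for $\Z$ and \cite[Proposition 5.8]{BDP} in general. We give a direct proof.

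\begin{lemma}\label{lem:expansive}
Let $X$ have $2$-fold sTMSJ, and put $d_\infty(x,y)=\sup_{g\in G}d(gx,gy)$. There is $\ve_0>0$ such that $d_\infty(x,y)\le\ve_0$ implies $x=y$.
\end{lemma}

\begin{proof}
The metric $d_\infty$ is complete, since it dominates $d$ and is lower semicontinuous with respect to $d$. If $d_\infty(x,y)<\diam X$, the orbit of $(x,y)$ is not dense, so $y\in Z(G)x$. Hence the $Z(G)$-orbits are open for $d_\infty$, and therefore closed. They are countable, so Baire's theorem gives a $d_\infty$-isolated point $x_0\in X$. Choose $0<\ve_0<\diam X$ such that $d_\infty(x_0,y)\le\ve_0$ only for $y=x_0$.

If $d_\infty(x,y)\le\ve_0$, then $y=cx$ with $c\in Z(G)$. The inequality $d(w,cw)\le\ve_0$ holds for $w$ in the orbit of $x$, and thus for all $w\in X$. So $d_\infty(x_0,cx_0)\le\ve_0$. Then $c$ fixes $x_0$, so it acts trivially and $y=x$.
\end{proof}

\subsection{The bound on the number of folds}

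\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose that $X$ has $2(\beta+1)$-fold sTMSJ. It is infinite and minimal, so all orbits are infinite, and so is $G$. Since $G$ is amenable, it preserves a Borel probability measure $\mu$ on $X$. This measure has no atoms, so the diagonal is null for $\mu\times\mu$. With $\ve_0$ as in Lemma~\ref{lem:expansive}, choose $0<\ve\le\ve_0$ such that
\[\theta:=(\mu\times\mu)\{(x,y):d(x,y)\le\ve\}<\frac1{\beta+1}.\]

Take $\chi_1,\dots,\chi_m$ from Theorem~\ref{thm:C}, and elements $a_i$ with $\chi_i(a_i)<0$. Applying $a_i$ to a pair that is $\ve$-close on $\{\chi_i<0\}$ gives a pair $(x_i,y_i)$ that is $\ve$-close on $\{\chi_i\le0\}$. Since $\sum_i\chi_i=0$,
\begin{equation}\label{eq:cover}
\text{for every $g\in G$ there is $i$ with } d(gx_i,gy_i)\le\ve.
\end{equation}

The points $x_i$ and $y_i$ lie in distinct $Z(G)$-orbits. Indeed, suppose that $y_i=cx_i$ with $c$ central, and let $x$ be a limit point of $(a_i^jx_i)_{j\ge0}$. For each $g$ we have $\chi_i(ga_i^j)\le0$ for all large $j$, so $d(gx,gcx)\le\ve$. By Lemma~\ref{lem:expansive}, $cx=x$. Then $c$ acts trivially, which contradicts $x_i\ne y_i$.

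Let $z_1,\dots,z_\ell$ represent the distinct $Z(G)$-orbits of the points $x_1,y_1,\dots,x_m,y_m$. Then $\ell\le2(\beta+1)$, so $z=(z_1,\dots,z_\ell)$ has a dense orbit in $X^\ell$. Write $x_i=c_iz_{s(i)}$ and $y_i=c_i'z_{t(i)}$, with $c_i,c_i'\in Z(G)$ and $s(i)\ne t(i)$. By \eqref{eq:cover}, the closed sets
\[A_i=\{w\in X^\ell:d(c_iw_{s(i)},c_i'w_{t(i)})\le\ve\},\qquad 1\le i\le m,\]
cover the orbit of $z$, and hence they cover $X^\ell$. Since $\mu$ is invariant and $s(i)\neq t(i)$, each $A_i$ has measure $\theta$ for $\mu^{\otimes\ell}$. Therefore $1\le m\theta<1$, a contradiction.
\end{proof}

\end{document}
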